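\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
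\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title[Schur indices of $p$-adic groups]{On the Schur indices of representations of reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract} We prove that the Schur index of an irreducible smooth representation of a connected reductive $p$-adic group is bounded in terms of the absolute rank alone. For a square-integrable representation it divides four times the order of the Weyl group. When $p$ is odd, we show that the square-integrable representations of orthogonal groups are realised over their character fields, and we compute the Brauer classes of those of symplectic groups after adjoining at most one square root. The main tool is a Brauer--Witt theorem for $p$-adic groups. It requires no construction or classification of representations. \end{abstract}

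\maketitle

\tableofcontents

\section*{Introduction}

In \cite[\S 6]{PR}, Prasad and Ramakrishnan raise the problem of describing the division algebra which prevents an irreducible representation of $D^\times$, for $D$ a $p$-adic division algebra, from being realised over its character field. The problem makes sense for every irreducible smooth representation $\pi$ of every reductive $p$-adic group. Such a representation has a character field $\Q(\pi)$ and a class $[\pi]\in\Br(\Q(\pi))$, and its fields of realisation are the splitting fields of that class. The index $m(\pi)$ of $[\pi]$ is the Schur index of $\pi$. Two basic questions are how large it can be, and what the class is for the classical groups. Our first theorem gives a uniform bound.

\begin{theorem} \label{thm:A} Let $G$ be a connected reductive group over a finite extension $F$ of $\Q_p$, with absolute Weyl group $W$.
\begin{enumerate}[label=\textup{\alph*)}]
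\item If $G$ has compact centre and $\pi$ is square-integrable, then $m(\pi)$ divides $4|W|$.
\item For all irreducible smooth $\pi$, the index $m(\pi)$ is bounded by a constant which depends only on the absolute rank of $G$.
\end{enumerate} \end{theorem}

There is no condition on $p$, and the constant, given in Section \ref{sec:proofA}, is independent of $p$, of $F$ and of the depth of $\pi$. It has to grow with the rank: Xu \cite{Xu} exhibits representations of groups $D^\times$ with arbitrarily large Schur index.

For classical groups the method gives the class itself. Let $q$ be the residual cardinality of $F$, let $q^*=(-1)^{(q-1)/2}q$ when $q$ is odd, and let $\BB$ be the quaternion algebra over $\Q$ ramified exactly at $p$ and $\infty$.

\begin{theorem} \label{thm:B} Let $p$ be odd and let $V$ be any non-degenerate quadratic space over $F$. Every square-integrable representation of $\mathrm{O}(V)$ is realised over its character field. \end{theorem}

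\begin{theorem} \label{thm:C} Let $p$ be odd and let $\pi$ be a square-integrable representation of a symplectic group $\Sp(V)$ over $F$. Over $\Q(\pi,\sqrt{q^*})$, the class $[\pi]$ becomes trivial if $\pi(-1)=1$, and becomes the class of $\BB$ if $\pi(-1)=-1$. In particular $\pi$ is realised over the following field.
\begin{center} \renewcommand{\arraystretch}{1.25} \begin{tabular}{|c|c|c|}
\hline
 & $\pi(-1)=1$ & $\pi(-1)=-1$ \\ \hline
$q$ \textup{a square} & $\Q(\pi)$ & $\Q(\pi,\sqrt{-p})$ \\ \hline
$q\equiv 3 \bmod 4$ & $\Q(\pi,\sqrt{-p})$ & $\Q(\pi,\sqrt{-p})$ \\ \hline
\textup{other} $q$ & $\Q(\pi,\sqrt{p})$ & $\Q(\pi,\sqrt{p},\sqrt{-p})$ \\ \hline
\end{tabular} \end{center} \end{theorem}

This determines $[\pi]$ when $q$ is a square. In general $\sqrt{q^*}$ cannot be removed (Remark \ref{rem:SL25}). Theorem \ref{thm:C} follows from Theorem \ref{thm:descent}, which needs no such extension: there is no obstruction to descent once the Galois action is twisted by similitudes whose multiplier is the cyclotomic character modulo $p$.

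The closest earlier results concern inner forms of $\GL_n$ and the Weil representation. For $D^\times$, Suzuki \cite{Suz} compares $[\pi]$ with the class of the Langlands parameter away from $p$, and shows that its invariants above $p$ are killed by $\gcd(n,p-1)$, when the parameter is irreducible with finite image. Xu \cite{Xu} shows that the two classes can have different indices. Trias \cite{Tri}, after Gross and Cliff--McNeilly, finds the fields of realisation of the two halves of the Weil representation; for odd $p$ they obey the same rule as in Theorem \ref{thm:C}. For finite groups of Lie type, bounds go back to Gow \cite{Gow} and Ohmori \cite{Ohm}. The device of absorbing the Galois action on $p$-th roots of unity into a conjugation is found in these papers and in \cite{Tri}. We know of no earlier bound valid for all reductive $p$-adic groups.

The usual way to control a Schur index is to find a rational model in which $\pi$ has small multiplicity. We use instead the resolution of Schneider and Stuhler \cite{SS}, which gives a virtual representation of compact open subgroups, with values in $\Q(\pi)$, occurring exactly once in a square-integrable $\pi$. We have no good control of its constituents. However, we are free to pass from one compact open subgroup to another by induction, as in the description of $K_0$ of the Hecke algebra in \cite{Dat,BL}. Combining the Brauer--Witt argument with the localisation principle of \cite{BZ76}, we show that, for each prime $r\neq p$, the $r$-part of the obstruction comes from finite $r$-subgroups of $G$, and that these may be enlarged inside the whole of $G$. What is left is finite group theory.

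Our results have limits. We do not claim that the constants in Theorem \ref{thm:A} are optimal. Theorems \ref{thm:B} and \ref{thm:C} leave out $p=2$, where the relevant $2$-subgroups are no longer finite, and the representations which are not square-integrable.

\subsection*{Content of the paper} Section \ref{sec:semilinear} sets up semilinear representations and their characters. Section \ref{sec:EP} extracts what we need from the resolution of Schneider and Stuhler. The Brauer--Witt theorem is proved in Section \ref{sec:BW} and Theorem \ref{thm:A} in Section \ref{sec:bound}. In the second part, Section \ref{sec:finite} treats Sylow $2$-subgroups of finite classical groups, and Section \ref{sec:classical} deduces Theorems \ref{thm:B} and \ref{thm:C}.

\section*{Notations}

Throughout, $F$ is a finite extension of $\Q_p$, and $G$ is either the group of $F$-points of a connected reductive group or an orthogonal group $\mathrm{O}(V)$. We fix an algebraic embedding $G\subseteq\GL(V)$, the standard one for classical groups. Representations are smooth. A square-integrable representation is an irreducible one with coefficients in $L^2(G)$; its existence forces the centre of the identity component to be compact. For $G$ connected, $A_G$ is the maximal split central torus, $G^1$ is the subgroup generated by the compact subgroups, and $n(G)=[G:A_GG^1]$.

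Let $\pi$ be an irreducible complex representation and let $K$ be a compact open subgroup with $\pi^K\neq0$. The traces on $\pi^K$ of the rational Hecke algebra of $(G,K)$ generate the field $\Q(\pi)$. The $\Q(\pi)$-span of the image of that algebra is central simple, and $[\pi]$ is its class. Neither depends on $K$.

An element of $G$ is compact if it lies in a compact subgroup. It then has powers with exponents in $\widehat{\Z}$. A compact subgroup of $\GL(V)$ fixes a lattice, so the prime-to-$p$ part of its order is bounded in terms of $V$ and $F$. If it normalises $G$, it normalises arbitrarily small open pro-$p$ subgroups of $G$.

\part{Bounding Schur indices}

\section{Semilinear representations} \label{sec:semilinear}

\subsection{} \label{sec:setting} Let $k$ be a subfield of $\C$, let $\bar k$ be its algebraic closure in $\C$ and let $\Gamma=\Gal(\bar k/k)$. Write $\kappa:\Gamma\to\widehat{\Z}^\times$ for the cyclotomic character, and $\eps$ for its reduction modulo $p$, seen in $\F_p^\times$ or, by the Teichm\"uller lift, in $\Z_p^\times$. We let $\cG\subseteq\GL(V)\times\Gamma$ be one of two extensions of $\Gamma$ by $G$:
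\begin{itemize}
\item the product $G\times\Gamma$;
\item for $G=\Sp(V)$, the group of pairs $(g,\sigma)$ where $g$ is a similitude of multiplier $\eps(\sigma)$.
\end{itemize}
Both contain $G\times\ker\eps$ as an open subgroup.

For a closed subgroup $\cH$ of $\GL(V)\times\Gamma$, we denote by $\Gamma_\cH$ its image in $\Gamma$ and by the corresponding italic letter $H$ the kernel of $\cH\to\Gamma$. A semilinear representation of $\cH$ is a $\bar k$-vector space with a smooth action in which $(g,\sigma)$ acts $\sigma$-semilinearly. When it has finite dimension, its character is the character of the linear action of $H$.

\subsection{} Let $\pi$ be irreducible with $\Q(\pi)\subseteq\bar k$. It has a model over a finite extension of $k$, and we view it over $\bar k$. We call $\pi$ \emph{stable} if for every $\gamma=(g,\sigma)\in\cG$ there is a $\sigma$-semilinear bijection $T_\gamma$ of $\pi$ such that $T_\gamma\pi(h)T_\gamma^{-1}=\pi(ghg^{-1})$ for all $h\in G$. By Schur's lemma the $T_\gamma$ define a class
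$$[\pi]_\cG\in H^2(\Gamma,\bar k^\times)=\Br(k),$$
which vanishes if and only if $\pi$ extends to a semilinear representation of $\cG$. Let $m_\cG(\pi)$ be its index. For $\cG=G\times\Gamma$, stability means $\Q(\pi)\subseteq k$, and $[\pi]_\cG$ is the image of $[\pi]$, up to a sign convention which will not matter.

\begin{lem} \label{lem:index} Let $\pi$ be stable and let $E$ be a finite-dimensional semilinear representation of a compact open subgroup $\cK$ of $\cG$. Then $m_\cG(\pi)$ divides $[\Gamma:\Gamma_\cK]\dim\Hom_K(E,\pi)$. \end{lem}

\begin{proof} The maps $\varphi\mapsto T_\gamma\varphi\gamma^{-1}$ give a projective semilinear action of $\Gamma_\cK$ on $\Hom_K(E,\pi)$, whose class is the restriction of $[\pi]_\cG$. The dimension is therefore a multiple of the index of this restriction. Finally $m_\cG(\pi)$ divides $[\Gamma:\Gamma_\cK]$ times that index. \end{proof}

\subsection{} \label{sec:cover} One class will appear twice. For $p$ odd, consider the double cover
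$$\widetilde\Gamma=\{(a,\sigma)\in\overline{\Q}_p^\times\times\Gamma \mid a^2=\eps(\sigma)\}.$$
Its class in $H^2(\Gamma,\{\pm1\})\subseteq\Br(k)$ is that of $\BB\otimes k$. Indeed, for $k=\Q$ it is inflated from the non-split double cover of $\Gal(\Q(\zeta_p)/\Q)$, so it is the class of the cyclic algebra $(\Q(\zeta_p)/\Q,-1)$. This algebra is ramified at $\infty$ and split at all primes other than $p$.

\subsection{} \label{sec:rings} Fix a prime $r$. Replacing $\Gamma$ by a Sylow pro-$r$ subgroup replaces $m_\cG(\pi)$ by its $r$-part. \emph{From now on $\Gamma$ is a pro-$r$ group}, except in the final arguments of Sections \ref{sec:proofA} and \ref{sec:final}. Let $\fo\subseteq\C$ be the ring generated by $\Z_{(r)}$ and all roots of unity. We have $\fo\cap\Q=\Z_{(r)}$.

The group $\cG$ acts on the set of compact elements of $G$ by
$$(g,\sigma)*h=g\,h^{\kappa(\sigma)^{-1}}g^{-1},$$
and on functions by ${}^\gamma f(h)=f(\gamma^{-1}*h)$. For a character $\tau$ of a compact subgroup, this is the familiar twist ${}^\gamma\tau(h)=\sigma(\tau(g^{-1}hg))$. To a compact open subgroup $\cK$ of $\cG$ we attach two $\fo$-algebras of functions on $K$:
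\begin{itemize}
\item $\bar R(\cK)$ consists of the $\cK$-invariant $\fo$-linear combinations of characters of $K$;
\item $R(\cK)\subseteq\bar R(\cK)$ is the $\fo$-span of the characters of semilinear representations of $\cK$.
\end{itemize}
The first has a basis formed by the sums over $\cK$-orbits of irreducible characters.

For $\cJ\subseteq\cK$ open and $f\in\bar R(\cJ)$, extended by zero, set $\Ind_\cJ^\cK f=\sum_{\gamma\in\cK/\cJ}{}^\gamma f$. If $f$ is a character of $J$, this is a sum of $[\Gamma_\cK:\Gamma_\cJ]$ characters induced, in the ordinary sense, from twists of $f$. If $f$ comes from a semilinear representation of $\cJ$, it is the character of the induced semilinear representation. Thus $\Ind$ preserves both $\bar R$ and $R$. It is transitive, and $\Ind(f\cdot f'|_J)=\Ind(f)f'$ for $f'\in\bar R(\cK)$.

For stable $\pi$, define an $\fo$-linear form on $\bar R(\cK)$ by its values on invariant characters:
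$$\langle f,\pi\rangle_\cK=[\Gamma:\Gamma_\cK]\dim\Hom_K(f,\pi).$$
Frobenius reciprocity, the stability of $\pi$ and Lemma \ref{lem:index} give
\begin{equation} \label{eq:pairing}
\langle\Ind_\cJ^\cK f,\pi\rangle_\cK=\langle f,\pi\rangle_\cJ, \qquad \langle R(\cK),\pi\rangle_\cK\subseteq m_\cG(\pi)\,\fo.
\end{equation}

\subsection{} Let $\cP$ be a pro-$r$ group with a continuous morphism to $\Gamma$ of finite kernel $P$ and open image. It acts on the irreducible characters $\tau$ of $P$ by the twist above. We write $\cP_\tau$ for the stabiliser.

\begin{defi} Let $e$ be a power of $r$. We call $\cP$ \emph{$e$-split} if, for every $\tau$, the character $e\tau$ comes from a semilinear representation of $\cP_\tau$. We call it \emph{split} if it is $1$-split. \end{defi}

Inducing to $\cP$, we see that $e$ times any invariant character of $P$ then comes from a semilinear representation of $\cP$. Induction also shows that $\cP$ is $de$-split as soon as the preimage of an open subgroup of index $d$ in $\Gamma_\cP$ is $e$-split.

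\section{Euler--Poincar\'e characters} \label{sec:EP}

\subsection{} Let $G$ be connected and let $\pi$ have finite length. Schneider and Stuhler attach to each facet $\ff$ of the reduced building a compact open subgroup $U_\ff$, depending on a level which we take large enough. The construction is compatible with automorphisms of the algebraic group. By \cite[Th. II.3.1]{SS}, the complex of oriented chains with coefficients $\ff\mapsto\pi^{U_\ff}$ is a resolution of $\pi$. If $\pi$ is a representation of $\mathrm{O}(V)$, the resolution of its restriction to $\mathrm{SO}(V)$ is $\mathrm{O}(V)$-equivariant.

Let $f_\ff$ be the character of the stabiliser of $\ff$ on $\pi^{U_\ff}$, multiplied by the orientation character. If $G'$ is an open subgroup of $G$ acting with compact stabilisers and finitely many orbits of facets, the resolution is projective over $G'$. Hence
\begin{equation} \label{eq:EP}
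\sum_i(-1)^i\dim\Ext^i_{G'}(\pi,\pi)=\sum_{\ff\bmod G'}(-1)^{\dim\ff}\dim\Hom_{G'_\ff}(f_\ff,\pi).
\end{equation}

\begin{prop} \label{prop:EP} Let $\pi$ be stable, and let $I(\pi)\subseteq\fo$ be the ideal generated by all the numbers $\langle f,\pi\rangle_\cK$ with $f\in\bar R(\cK)$.
\begin{enumerate}[label=\textup{\alph*)}]
\item If $\pi$ is square-integrable, then $1\in I(\pi)$.
\item If $G$ is connected, $\cG=G\times\Gamma$ and $\pi$ is supercuspidal, then $n(G)\in I(\pi)$.
\end{enumerate}
When $\cG=G\times\Gamma$, subgroups of the form $\cK=K\times\Gamma$ suffice. \end{prop}

\begin{proof} a) Take $G'=G$. Higher extension groups between square-integrable representations vanish \cite{Mey}; for $\mathrm{O}(V)$ this follows by restriction to $\mathrm{SO}(V)$. So the left side of \eqref{eq:EP} is $1$. The group $\cG$ acts on the building through its first component, with compact open stabilisers $\cG_\ff$. For $\gamma\in\cG_\ff$ the operator $T_\gamma$ preserves $\pi^{U_\ff}$, and the orientation character extends to $\cG_\ff$. Thus $f_\ff\in\bar R(\cG_\ff)$. The $\cG$-orbit of $\ff$ consists of $[\Gamma:\Gamma_{\cG_\ff}]$ orbits of $G$, which contribute equally to \eqref{eq:EP}. We get
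$$1=\sum_{\ff\bmod\cG}(-1)^{\dim\ff}\langle f_\ff,\pi\rangle_{\cG_\ff}.$$

b) Take $G'=G^1$ and $\cK=G^1_\ff\times\Gamma$. The restriction of $\pi$ to $G^1$ has compactly supported coefficients, so it is projective. The left side of \eqref{eq:EP} is then $\dim\End_{G^1}(\pi)$. This is the order of the group of characters $\chi$ of $G/A_GG^1$ with $\chi\pi\simeq\pi$, and it divides $n(G)$. \end{proof}

\section{A Brauer--Witt theorem for $p$-adic groups} \label{sec:BW}

In this section $r\neq p$.

\subsection{} For a compact element $h$, let $h'$ be its prime-to-$r$ part. The map $h\mapsto h'$ is continuous on compact subgroups and commutes with the action $*$. Let $\Omega$ be the set of compact $x$ with $x=x'$. It is open in $G$, since $xN\subseteq\Omega$ whenever $x\in\Omega$ normalises a pro-$p$ group $N$. The stabiliser of $x\in\Omega$ is
$$\cG_x=\{(g,\sigma)\in\cG \mid gxg^{-1}=x^{\kappa(\sigma)}\}.$$
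As $\Gamma$ is pro-$r$, the $p$-component of $\kappa$ is $\eps$. The prime-to-$p$ parts of the orders of compact elements are bounded. So there is an open normal subgroup $\Gamma_0\subseteq\ker\eps$ of $\Gamma$ which fixes $\Omega$ pointwise.

For $X\subseteq\Omega$, let $\delta_X(h)$ be $1$ if $h'\in X$ and $0$ otherwise. For $f\in\bar R(\cK)$, set $S(f)=\{h' \mid f(h)\neq0\}$. This is a compact $\cK$-stable subset of $\Omega$.

Suppose $\xi\in\bar R(\cK)$ has values in $\Z$. Then $\xi(h)\equiv\xi(h')\bmod r$, since characters satisfy this congruence modulo every prime of $\fo$ above $r$. Let $u_1,\dots,u_l$ be the values of $\xi$ which are prime to $r$, and write $\prod_i(1-T/u_i)=1-T\phi(T)$ in $\Z_{(r)}[T]$. The function $\xi^*=\phi(\xi)$ satisfies
\begin{equation} \label{eq:unit}
\xi(h)\xi^*(h)=1 \quad\text{whenever } r\nmid\xi(h').
\end{equation}

\subsection{} The next lemma is the classical argument of Brauer and Witt, in semilinear form.

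\begin{lem} \label{lem:local} Let $\cK$ be compact open in $\cG$, let $x\in\Omega\cap K$ and let $\cP$ be a Sylow pro-$r$ subgroup of $\cK_x$. Let $N$ be an open pro-$p$ subgroup of $K$, normal in $\cK$, and set $X=\cK*(xN)$. If $N$ is small enough, then:
\begin{enumerate}[label=\textup{\alph*)}]
\item $\delta_X\in R(\cK)$;
\item if $\cP$ is $e$-split and $f\in\bar R(\cK)$ factors through $K/N$, then $ef\delta_X\in R(\cK)$.
\end{enumerate} \end{lem}

\begin{proof} Let $C$ be the closure of $\langle x\rangle$, let $\bar C=CN/N$ and let $\cJ=CN\rtimes\cP$. This is an open subgroup of $\cK$, and $J/N=\bar C\times P$. It lies in the stabiliser $\cK_{xN}$ of $xN\in K/N$. As $N$ shrinks, the groups $\cK_{xN}$ decrease to $\cK_x$. They therefore end up inside the open subgroup $\cK_xN_0$, where $N_0$ is a fixed choice of $N$. Since $\cP$ is a Sylow subgroup of $\cK_xN_0$, the index $[\cK_{xN}:\cJ]$ is prime to $r$ for small $N$.

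Each character $\lambda$ of $\bar C$ is fixed by $\cP$. Letting $c\in CN$ act on $\bar k$ by $\lambda(c)$, and $(g,\sigma)\in\cP$ by $\sigma$, defines a semilinear representation of $\cJ$. The indicator function $\eta$ of $xPN$ is $|\bar C|^{-1}\sum_\lambda\lambda(x)^{-1}\lambda$, so it belongs to $R(\cJ)$. Set $\xi=\Ind_\cJ^\cK\eta\in R(\cK)$. It has integer values, $S(\xi)\subseteq X$, and its value on $X$ is $[\cK_{xN}:\cJ]$. By \eqref{eq:unit} we have $\delta_X=\xi\xi^*$, which proves a).

For b), the function $y\mapsto(f\xi^*)(xy)$ is a $\cP$-invariant $\fo$-linear combination of characters of $P$. Let $f_0$ be its inflation to $J$. Then $ef_0\in R(\cJ)$ because $\cP$ is $e$-split, and $f\delta_X=\Ind_\cJ^\cK(\eta f\xi^*)=\Ind_\cJ^\cK(\eta f_0)$. \end{proof}

Every $\cK$-stable open and closed subset $X$ of $\Omega\cap K$ is a finite union of sets as in a). As $R(\cK)$ is a ring, it contains $\delta_X$ for all such $X$.

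\subsection{} Let $\bar\cR$ be the quotient of $\bigoplus_\cK\bar R(\cK)$, the sum being over all compact open subgroups of $\cG$, by the relations $f=\Ind_\cJ^\cK f$. Let $\cR\subseteq\bar\cR$ be the image of $\bigoplus_\cK R(\cK)$.

\begin{theo} \label{thm:BW} Let $e$ be a power of $r$. Assume that
\begin{itemize}
\item[$(\mathrm{S}_e)$] for all $x\in\Omega$, every pro-$r$ subgroup of $\cG_x$ with open image in $\Gamma$ is contained in an $e$-split pro-$r$ subgroup of $\cG_x$.
\end{itemize}
Then $e\bar\cR\subseteq\cR$. In particular $eI(\pi)\subseteq m_\cG(\pi)\fo$ for every stable $\pi$. \end{theo}

\begin{proof} The second assertion follows from the first by \eqref{eq:pairing}. Set $\cR_e=\{f\in\bar\cR \mid ef\in\cR\}$. For a $\cG$-stable open subset $U$ of $\Omega$, let $\bar\cR(U)$ be the span of the $f\in\bar R(\cK)$, for all $\cK$, such that $S(f)\subseteq U$.

\emph{Step 1. If $\cO$ is a $\cG$-orbit which is closed in $U$, then $\bar\cR(U)\subseteq\bar\cR(U\setminus\cO)+\cR_e$.}

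The orbit $\cO$ is locally compact, so by Baire's theorem the orbits of open subgroups of $\cG$ are open in it. Let $f\in\bar R(\cK)$ with $S(f)\subseteq U$. The compact set $S(f)\cap\cO$ is a finite union of $\cK$-orbits. Cutting $f$ with functions $\delta_X$, we may assume that it is a single orbit $\cK*x$.

Let $\cP$ be a Sylow pro-$r$ subgroup of $\cK_x$. Its image in $\Gamma$ is open because $\Gamma_0$ fixes $x$. Choose $\cP'\supseteq\cP$ as in $(\mathrm{S}_e)$. Let $C$ be the closure of $\langle x\rangle$, and let $N'$ be an open pro-$p$ subgroup of $G$ normalised by the compact group $C\cP'$. Set
$$\cK'=N'C\cP', \qquad \cJ=\cK\cap\cK'.$$
Then $\cP'$ is a Sylow subgroup of $\cK'_x$, and $\cJ$ contains $x$ and $\cP$.

Choose a $\cJ$-stable open and closed subset $X$ of $\Omega\cap J$ with $X\cap\cO=\cJ*x$, and set $\xi=\Ind_\cJ^\cK\delta_X$. The integer $\xi(x)=[\cK_x:\cJ_x]$ is prime to $r$, since $\cP\subseteq\cJ_x$. By \eqref{eq:unit}, the function $f-f\xi\xi^*$ lies in $\bar\cR(U\setminus\cO)$. Moreover, in $\bar\cR$,
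$$f\xi\xi^*=\Ind_\cJ^\cK(f_1)=\Ind_\cJ^{\cK'}(f_1), \qquad\text{where } f_1=\delta_X\cdot(f\xi^*)|_J.$$
The function $f_2=\Ind_\cJ^{\cK'}(f_1)$ satisfies $S(f_2)\subseteq U$ and $S(f_2)\cap\cO\subseteq\cK'*x$. Apply Lemma \ref{lem:local} to $\cK'$, with $N$ so small that $f_2$ factors through $K'/N$. It gives a neighbourhood $X'$ of $\cK'*x$ with $f_2\delta_{X'}\in\cR_e$. The remainder $f_2-f_2\delta_{X'}$ lies in $\bar\cR(U\setminus\cO)$.

\emph{Step 2. Localisation.} Consider the continuous $\cG$-invariant map
$$c:\Omega\to F[T], \qquad c(x)=\prod_{\sigma\in\Gamma/\Gamma_0}\det\big(T-x^{\kappa(\sigma)}\big),$$
whose values are polynomials of a fixed degree. Only finitely many characteristic polynomials occur in a fibre $\Phi$ of $c$. Each is shared by finitely many geometric conjugacy classes \cite{Ric}, hence by finitely many conjugacy classes of $G$ \cite{BS}. So $\Phi$ is a finite union of $\cG$-orbits. By Baire's theorem, every non-empty locally closed stable subset of $\Phi$ contains a relatively open orbit. Applying this to a minimal non-empty relatively closed stable subset, we find a relatively closed orbit as well. Step 1 can thus be used to remove the orbits of $\Phi$ one at a time, and gives
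$$\bar\cR=\bar\cR(\Omega\setminus\Phi)+\cR_e.$$

For a compact open set $Y$ of polynomials, multiplication by $\delta_{c^{-1}(Y)}$ commutes with induction and preserves each $R(\cK)$. It therefore acts on $\bar\cR$ and preserves $\cR_e$. Let $f\in\bar R(\cK)$ and let $y\in c(S(f))$. Write $f$ as an element of $\cR_e$ plus finitely many functions $f_i$ such that the compact sets $c(S(f_i))$ avoid $y$. Then $f\delta_{c^{-1}(Y)}\in\cR_e$ for every compact open $Y$ contained in a suitable neighbourhood of $y$. The compact set $c(S(f))$ is covered by finitely many disjoint such $Y$. Hence $f\in\cR_e$. \end{proof}

\section{The uniform bound} \label{sec:bound}

\subsection{} We start with two facts about compact elements.

\begin{lem} \label{lem:weyl} Let $G$ be connected and let $s\in G$ be compact and semisimple. The group of automorphisms of the closure of $\langle s\rangle$ induced by elements of $G$ has order dividing $|W|$. \end{lem}

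\begin{proof} The closure lies in a maximal torus, and two conjugate elements of a maximal torus are conjugate under $W$. So the group is a subquotient of $W$. \end{proof}

Suppose $r\neq p$. Let $x\in\Omega$, with Jordan decomposition $x=su$, and let $Y=\log u$. Both $s$ and $u$ belong to $\Omega$, and an element $(g,\sigma)$ of $\cG$ fixes $x$ if and only if
$$gsg^{-1}=s^{\kappa(\sigma)} \quad\text{and}\quad gYg^{-1}=\eps(\sigma)Y.$$

\begin{lem} \label{lem:JM} Let $\cP$ be a pro-$r$ subgroup of $\cG_x$. The Lie algebra $\mathfrak z$ of the centraliser of $s$ contains an $\mathfrak{sl}_2$-triple $(Y,D,Y^-)$, zero if $Y=0$, such that $\cP$ fixes $D$. \end{lem}

\begin{proof} By the Jacobson--Morozov theorem and \cite[\S 3]{Kos}, the possible $D$ form the non-empty affine space $\{D\in[Y,\mathfrak z] \mid [D,Y]=2Y\}$. The image of $\cP$ in $\GL(V)$ is finite, normalises $\mathfrak z$ and rescales $Y$. It acts on this affine space, and fixes the barycentre of any orbit. \end{proof}

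\subsection{} For the rest of this section, $G$ is connected and $\cG=G\times\Gamma$.

\begin{prop} \label{prop:rnotp} If $r\neq p$, then $(\mathrm{S}_e)$ holds with $e$ the $r$-part of $4|W|$. \end{prop}

\begin{proof} Let $\cP\subseteq\cG_x$ be pro-$r$ with open image. The element $D$ of Lemma \ref{lem:JM} is the derivative of a cocharacter $\lambda$ of $G$, which commutes with $s$ and $\cP$ and satisfies $\lambda(a)Y\lambda(a)^{-1}=a^2Y$. Let $\mu$ be the group of roots of unity of $r$-power order in $\Z_p$. By Lemma \ref{lem:weyl}, the normal subgroup
$$\Gamma_1=\{\sigma\in\Gamma_\cP \mid s^{\kappa(\sigma)}=s \text{ and } \eps(\sigma)\in\mu^2\}$$
of $\Gamma_\cP$ has index dividing $2|W|$. Set
$$P'=\{g\lambda(a)^{-1} \mid (g,\sigma)\in\cP,\ \sigma\in\Gamma_1,\ a\in\mu,\ a^2=\eps(\sigma)\}.$$
This is a finite $r$-group. It contains $P$, centralises $x$ and is normalised by $\cP$. So $\cP'=P'\cP$ is a pro-$r$ subgroup of $\cG_x$, with kernel $P'$.

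The preimage of $\Gamma_1$ in $\cP'$ is generated by $P'$ and the pairs $(\lambda(a),\sigma)$ with $a^2=\eps(\sigma)$, and these pairs centralise $P'$. Let $\tau$ be an irreducible character of $P'$. In this preimage, its stabiliser is defined by the condition that $\sigma$ fixes $\Q(\tau)$. The obstruction to extending $\tau$ semilinearly to the stabiliser is its usual Brauer class, to which one adds the class of Section \ref{sec:cover} if $r=2$ and $\lambda(-1)$ acts by $-1$. By Roquette's theorem \cite{Roq}, the first class has order at most $2$, and is trivial for odd $r$. The total obstruction thus comes from a class of order dividing $\gcd(2,r)$ over the number field $\Q(\tau)$, where index and order agree. So the preimage of $\Gamma_1$ is $\gcd(2,r)$-split, and $\cP'$ is $e$-split. \end{proof}

\subsection{} At the prime $p$, each compact subgroup can be treated on its own.

\begin{prop} \label{prop:risp} If $r=p$, then $2|W|\,\bar R(K\times\Gamma)\subseteq R(K\times\Gamma)$ for every compact open subgroup $K$ of $G$. \end{prop}

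\begin{proof} Let $N$ be an open normal pro-$p$ subgroup of $K$. We must show that the $p$-part of the Schur index of an irreducible character of $K/N$ divides $2|W|$. By the Brauer--Witt theorem \cite[Chap. 3]{Yam}, it divides the Schur index of an irreducible character $\chi$ of a subgroup $L=C\rtimes P$ of $K/N$, with $C$ cyclic of order prime to $p$ and $P$ a $p$-group. Let $L_0$ be the centraliser of $C$ in $L$. By the Schur--Zassenhaus theorem, $C$ lifts isomorphically to $K$, and the normaliser of the lift maps onto that of $C$. So $[L:L_0]$ divides $|W|$ by Lemma \ref{lem:weyl}.

The group $L_0$ is nilpotent, so $2\chi|_{L_0}$ is realised over $\Q(\chi)$ by \cite{Roq}. Inducing to $L$, we see that the Schur index of $\chi$ divides $2\langle\chi,\chi\rangle_{L_0}$. Now $\langle\chi,\chi\rangle_{L_0}$ is the number of characters of the abelian group $L/L_0$ which fix $\chi$. It divides $[L:L_0]$. \end{proof}

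\subsection{} \label{sec:proofA} We can now put the primes together.

\begin{proof}[Proof of Theorem \ref{thm:A}] Take $k=\Q(\pi)$, and for each prime $r$ replace $\Gamma$ by a Sylow pro-$r$ subgroup. For $r\neq p$ use Theorem \ref{thm:BW} and Proposition \ref{prop:rnotp}. For $r=p$ use Proposition \ref{prop:risp} and \eqref{eq:pairing}. In both cases the $r$-part of $m(\pi)$ divides $4|W|\langle f,\pi\rangle_{K\times\Gamma}$ in $\fo$, for all $K$ and $f$. Proposition \ref{prop:EP} gives a). It also shows that $m(\pi)$ divides $4|W|\,n(G)$ when $\pi$ is supercuspidal.

In general, choose a parabolic subgroup $MU$ and an irreducible supercuspidal quotient $\rho$ of the Jacquet module $\pi_U$. We use unnormalised functors, which commute with $\Aut(\C)$. The length of $\pi_U$ is at most $|W|$ \cite[\S 2]{BZ77}. Every conjugate of $\rho$ over $\Q(\pi)$ is a quotient of $\pi_U$, so $\Q(\pi)\Q(\rho)$ has degree at most $|W|$ over $\Q(\pi)$. Hence $\rho$ and its parabolic induction are realised over an extension $k'$ of $\Q(\pi)$ of degree at most $|W|\,m(\rho)$. The index of $[\pi]$ over $k'$ divides
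$$\dim\Hom_G(\pi,\Ind_{MU}^G\rho)=\dim\Hom_M(\pi_U,\rho),$$
which lies between $1$ and $|W|$. The supercuspidal case, applied to $M$, now gives
$$m(\pi)\leq 4\,|W|^3\,n(M).$$

Taking valuations of $F$-rational characters embeds $M/M^1$ in $\Hom(X_F^*(M),\Z)$, and the image of $A_M$ is $X_*(A_M)$. So $n(M)$ divides $[X^*(A_M):X_F^*(M)]$. This index depends only on the root datum of $M$ with its Galois action. By the Jordan--Zassenhaus theorem, there are finitely many root data of a given rank endowed with a finite group of automorphisms. This bounds both $n(M)$ and $|W|$, and proves b). \end{proof}

\part{Galois descent for classical groups}

In this part $p$ is odd and, until Section \ref{sec:final}, $r=2$. Our goal is condition $(\mathrm{S}_1)$.

\section{Descent over the residue field} \label{sec:finite}

\subsection{} By a \emph{space} we mean a finite-dimensional vector space $V$ over $F$ or $\F_p$, with a non-degenerate bilinear form and a commutative algebra of endomorphisms. Let $Z(V)$ be the group of isometries which commute with the algebra. A hermitian module is a space for its trace form. When we form the sum of several spaces, we add the projections to the algebra.

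Let $\cP\subseteq\GL(V)\times\Gamma$ be a pro-$2$ group with open image in $\Gamma$, which normalises $Z(V)$ and satisfies $P\subseteq Z(V)$. We call it \emph{saturated} if $P$ is maximal among the finite $2$-subgroups of $Z(V)$ normalised by $\cP$. These subgroups have bounded order, so $\cP$ can always be made saturated by enlarging $P$. If $\cP$ is saturated and normalises a compact subgroup $Z'$ of $Z(V)$ containing $P$, then Sylow's theorem in $Z'\cP$ shows that $P$ is a Sylow $2$-subgroup of $Z'$. In particular, over $\F_p$, being saturated means that $P$ is a Sylow $2$-subgroup of $Z(V)$.

\begin{lem} \label{lem:sum} Let $\cP$ be saturated, and let $V=V_1\perp\dots\perp V_l$ be an orthogonal decomposition into submodules which are permuted by $\cP$. Let $\cP_i$ be the image in $\GL(V_i)\times\Gamma$ of the stabiliser of $V_i$. Then each $\cP_i$ is saturated. If each $\cP_i$ is split, so is $\cP$. \end{lem}

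\begin{proof} A $2$-group acting on a set with at least two elements preserves a partition into two non-empty parts. By induction we may assume $l=2$. Let $Q\subseteq Z(V_1)$ be a finite $2$-group which contains $P_1$ and is normalised by $\cP_1$. Its one or two conjugates under $\cP$ generate a finite $2$-group normalised by $\cP$, which must lie in $P$. So $Q=P_1$ and $P_1\subseteq P$. The same holds for $V_2$. Hence the $\cP_i$ are saturated, and $P_1\times P_2$ is a subgroup of index at most $2$ in $P$.

Let $\tau$ be an irreducible character of $P$, let $\tau_1\boxtimes\tau_2$ be a constituent of its restriction to $P_1\times P_2$, and let $\cS$ be the stabiliser of this constituent in $\cP$. Then $\tau_1\boxtimes\tau_2$ extends to a semilinear representation $E$ of $\cS$. Indeed, let $E_i$ be a semilinear extension of $\tau_i$ to its stabiliser in $\cP_i$. If $\cS$ preserves $V_1$, take $E=E_1\otimes_{\bar k}E_2$. Otherwise, induce $E_1$ from the stabiliser of $V_1$ in $\cS$ to $\cS$. The result is a sum $E_1\oplus wE_1$ whose terms are permuted by $\cS$, and we take $E=E_1\otimes_{\bar k}wE_1$.

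If $P\cap\cS=P_1\times P_2$, then $\tau$ is induced from $\tau_1\boxtimes\tau_2$, we have $\cP_\tau=P\cS$, and we induce $E$ to $P\cS$. Otherwise $P\subseteq\cS$, the character $\tau$ extends $\tau_1\boxtimes\tau_2$, and $\cP_\tau\subseteq\cS$. Then $\tau$ is the character either of $E$ or of its twist by the sign of the action on $\{V_1,V_2\}$. \end{proof}

\subsection{} Let $t\in\{0,1\}$ and let $V$ be an $\F_p$-vector space with a non-degenerate $(-1)^t$-symmetric form. Let $\fa\subseteq\End(V)$ be a subalgebra, stable under adjunction $a\mapsto\bar a$, over which $V$ is free of rank one. We assume that $\fa$ is a quadratic \'etale algebra over a finite field $\fa^+$, and that adjunction is its non-trivial automorphism. The group $T=\{a\in\fa \mid a\bar a=1\}$ is cyclic of even order. Let $\sgn$ be its character of order $2$.

\begin{lem} \label{lem:torus} Let $\cP$ be a closed group of pairs $(g,\sigma)$, where $g$ is a similitude of multiplier $\eps(\sigma)^t$ which normalises $\fa$. Let $\theta$ be a character of $T$. In each of the following cases, the stabiliser $\cP_\theta$ has a one-dimensional semilinear representation on which $P\cap T$ acts by $\theta$:
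\begin{enumerate}[label=\textup{\alph*)}]
\item $t=0$;
\item $\theta\neq\sgn$;
\item there is $z\neq1$ of odd order in $T$ with $gzg^{-1}=z^{\kappa(\sigma)}$ for all $(g,\sigma)\in\cP$.
\end{enumerate} \end{lem}

\begin{proof} For a) and b) it is enough to find a semilinear representation of $T\cP$ in which $\theta$ occurs exactly once.

a) The form is the trace of a hermitian form $\hh$ over $\fa$. The set $\{v \mid \hh(v,v)=1\}$ is a $T$-torsor and is stable under $\cP$. We take the $\bar k$-valued functions on it.

b) We may assume $t=1$. Choose a complete polarisation $V=V^+\oplus V^-$ and realise the Weil representation $\omega$ of $\Sp(V)$ on the $\bar k$-valued functions on $V^-$. Let $d_\sigma$ be the similitude equal to $\eps(\sigma)$ on $V^+$ and to $1$ on $V^-$, and let $\sigma$ act on the values of functions. The formulas for the Schr\"odinger model give
$$\sigma\,\omega(g)\,\sigma^{-1}=\omega(d_\sigma gd_\sigma^{-1}),$$
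since both sides are obtained by replacing the additive character $\psi$ with $\psi(\eps(\sigma)\,\cdot)$; see \cite[\S\S 6.4--6.5]{Tri}. Letting $(d_\sigma,\sigma)$ act by $\sigma$ thus extends $\omega$ semilinearly to all pairs of multiplier $\eps(\sigma)$. Now $T$ is a maximal torus of $\SL_2(\fa^+)\subseteq\Sp(V)$. The restriction of $\omega$ to $T$ is the regular representation plus $\sgn$ if $T$ is split, and minus $\sgn$ if not \cite{Ger}.

c) We may assume $\theta=\sgn$. Let $\chi$ be a character of $T$ of the same order as $z$. The assumption says that $\cP$ fixes $\chi$. Apply b) to $\sgn\chi$ and to $\chi^{-1}$, and take the tensor product. \end{proof}

\subsection{} Let $q_0$ be a power of $p$. Let $\fb$ be $\F_{q_0}$ with the trivial involution, or a quadratic \'etale $\F_{q_0}$-algebra with its non-trivial involution. Let $t\in\Z$, and let $(V,\hh)$ be a non-degenerate $(-1)^t$-hermitian $\fb$-module. We consider a saturated group $\cP$, together with an action of $\Gamma_\cP$ on $\fb$ commuting with the involution, such that for $(g,\sigma)\in\cP$ the map $g$ is $\sigma$-semilinear and
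\begin{equation} \label{eq:similitude}
\hh(gv,gw)=\eps(\sigma)^t\,\sigma(\hh(v,w)).
\end{equation}
Note that the same integer $t$ governs the sign of the form and the multiplier.

\begin{prop} \label{prop:finite} The group $\cP$ is split, provided that:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item if the involution is trivial, the action of $\Gamma_\cP$ extends to the quadratic extension of $\fb$;
\item if the involution is non-trivial and $t$ is odd, there is $z\neq1$ of odd order in $\fb^\times$ with $z\bar z=1$ and $\sigma(z)=z^{\kappa(\sigma)}$ for all $\sigma\in\Gamma_\cP$.
\end{enumerate} \end{prop}

\begin{proof} Multiplying each $g$ by the scalar $\eps(\sigma)^{-\lfloor t/2\rfloor}$, we may assume $t\in\{0,1\}$. By Lemma \ref{lem:sum} and induction, we may assume that $\cP$ preserves no non-trivial orthogonal decomposition.

Consider the decompositions of $V$ into as many summands of rank $2$ as possible and one remainder. In the orthogonal case we only count the planes whose rotation group has order divisible by $4$, so the remainder may be a plane of the other type. These decompositions form a single $Z(V)$-orbit by Witt's theorem, and $\cP$ permutes them. By \cite{CF}, a Sylow $2$-subgroup of $Z(V)$ preserves one of them. So their number is odd and $\cP$ preserves one too. Hence $V$ has rank at most $2$.

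\emph{Rank $1$.} If the involution is non-trivial, then $P$ is the Sylow $2$-subgroup of the torus attached to $\fa=\fb$. Its characters are the characters of $2$-power order of that torus, and Lemma \ref{lem:torus} applies to all of them by (H2). If the involution is trivial, then $t=0$ and $P=\{\pm1\}$. By (H1), the group $\cP$ acts on the two solutions of $\hh(v,v)=1$ over the quadratic extension of $\fb$. The sign of this action extends the non-trivial character of $P$.

\emph{Rank $2$.} For $\GL_2(\F_{q_0})$ with $q_0\equiv1\bmod4$, and for $\mathrm{U}_2(\F_{q_0})$ with $q_0\equiv3\bmod4$, the number of decompositions into two summands of rank one is $q_0(q_0+1)/2$, respectively $q_0(q_0-1)/2$, which is odd. For an orthogonal plane whose rotation group has order $2$ modulo $4$, the group $P$ is generated by $-1$ and a reflection, and $\cP$ permutes the eigenlines of that reflection. These cases are therefore excluded.

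In the other cases $P$ is dihedral, generalised quaternion or semidihedral, of order at least $8$ \cite{CF}. It has one or three cyclic subgroups of index $2$, so $\cP$ normalises one of them, say $P_0$. The algebra $\fa=\fb[P_0]$ is of the kind considered in Lemma \ref{lem:torus}, for the form $\Tr_{\fb/\F_p}\circ\hh$, and $P_0$ is the Sylow $2$-subgroup of its torus $T$. We view the characters of $P_0$ as characters of $T$.

An irreducible character $\tau$ of degree $2$ of $P$ is induced from a character $\theta\neq1,\sgn$ of $P_0$. We have $\cP_\tau=P\cP_\theta$ and $P\cap\cP_\theta=P_0$, so it suffices to induce the line given by Lemma \ref{lem:torus}~b).

The remaining characters are $1$, $\chi_0$, $\chi_1$ and $\chi_2=\chi_0\chi_1$, where $\chi_0$ has kernel $P_0$ and $\chi_1$, $\chi_2$ restrict to $\sgn$. The action of $\cP$ on the subgroup of order $4$ of $P_0$ gives a sign character extending $\chi_0$. If $t=0$, or if the involution of $\fb$ is non-trivial, Lemma \ref{lem:torus} and (H2) give a semilinear line of $\cP$ on which $P$ acts by $\chi_1$ or $\chi_2$. Its twist by $\chi_0$ gives the other one.

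We are left with $\chi_1$ and $\chi_2$ for $Z(V)=\SL_2(\F_{q_0})$. If $q_0\equiv1\bmod4$, the torus $T$ is split. The non-zero vectors on its two eigenlines form a $\cP$-stable torsor under $TP$. Extend $\chi_i$ to $TP$, trivially on the odd part of $T$. It occurs once in the space of functions on this torsor, which gives the required line.

If $q_0\equiv3\bmod4$, then $\Gamma_\cP$ acts trivially on $\fb$ and $\eps$ takes values in $\{\pm1\}$. Let $(g,\sigma)\in\cP$. If $\eps(\sigma)=1$, then $g\in P$ because $P$ is a Sylow subgroup. If $\eps(\sigma)=-1$, then $\langle P,g\rangle$ is a Sylow $2$-subgroup of $\GL_2(\F_{q_0})$. It is semidihedral, so $g$ exchanges the kernels of $\chi_1$ and $\chi_2$. The stabiliser of $\chi_i$ is therefore the direct product of $P$ and a subgroup of $\Gamma$, and the rational character $\chi_i$ extends to it. \end{proof}

\section{Descent for orthogonal and symplectic groups} \label{sec:classical}

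\subsection{} Let $t\in\{0,1\}$ and let $b$ be a non-degenerate $(-1)^t$-symmetric form on the $F$-vector space $V$. Let $G$ be its isometry group and set
$$\cG=\{(g,\sigma)\in\GL(V)\times\Gamma \mid b(gv,gw)=\eps(\sigma)^t\,b(v,w) \text{ for all } v,w\}.$$
This is $\mathrm{O}(V)\times\Gamma$ for $t=0$, and the twisted group of Section \ref{sec:setting} for $t=1$.

\begin{prop} \label{prop:classical} For $r=2$, the group $\cG$ satisfies $(\mathrm{S}_1)$. \end{prop}

The proof takes up the next three paragraphs. Fix $x=su\in\Omega$ and a pro-$2$ subgroup $\cP$ of $\cG_x$ with open image in $\Gamma$.

\subsection{} We first remove the unipotent part. Choose $(Y,D,Y^-)$ as in Lemma \ref{lem:JM}. Since $\cP$ fixes $D$ and rescales $Y$, it rescales $Y^-$. So it preserves the lowest weight spaces
$$V_j=\{v\in V \mid Y^-v=0,\ Dv=-jv\}, \qquad j\geq0.$$
The form $b_j(v,w)=b(v,Y^jw)$ on $V_j$ is non-degenerate and $(-1)^{t-j}$-symmetric, and $(g,\sigma)\in\cP$ multiplies it by $\eps(\sigma)^{t-j}$. Make $V_j$ a space with the algebra generated by $s$. The centraliser in $G$ of $s$ and of the triple is $\prod_jZ(V_j)$. It contains $P$, centralises $x$ and is normalised by $\cP$. We may therefore enlarge $\cP$ inside $\cG_x$ so that it is saturated for the sum of the $V_j$. We claim that it is then split.

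The self-adjoint idempotents of $F[s]$ cut each $V_j$ into orthogonal summands permuted by $\cP$. By Lemma \ref{lem:sum}, it is enough to treat one summand. Changing notation, we now have $t\in\Z$, and $B=F[s]$ is either a field or a product of two fields exchanged by the involution $s\mapsto s^{-1}$. The group $\Gamma_\cP$ acts on $B$ by $s\mapsto s^{\kappa(\sigma)}$, and $\cP$ acts semilinearly on $V$. The form is $\Tr_{B/F}\circ\hh$ for a $(-1)^t$-hermitian form $\hh$ which satisfies \eqref{eq:similitude}.

\subsection{} \label{sec:Delta} Let $\fO$ be the maximal order of $B$, let $\fp$ be its radical and let $\fb=\fO/\fp$. Let $\Delta\subseteq\Aut(B)$ be generated by the involution and the image of $\Gamma_\cP$. Its elements raise $s$ to powers, so it is a finite abelian $2$-group. Let $\Delta_0$ be the kernel of its action on $\fb$.

Write $s=s_0s_1$, with $s_0$ of order prime to $p$ and $s_1\in1+\fp$. The order of $s_0$ is odd, and $\langle s_0\rangle$ embeds in $\fb^\times$. If $s_1\neq1$, the element $y=s_1-1$ generates an ideal $\fp^\nu$ with $\nu\geq1$. The exponent by which $\Delta$ acts on $s_1$, taken modulo $p$, is a character $\alpha:\Delta\to\F_p^\times$. It equals $\eps$ on $\Gamma_\cP$ and $-1$ on the involution. Its kernel fixes $s_1$, and
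$$\delta(y)\equiv\alpha(\delta)\,y \bmod \fp^{\nu+1} \qquad\text{for } \delta\in\Delta.$$

\begin{lem} \label{lem:generator} For each $i\in\Z$, the $\fb$-module $\fp^i/\fp^{i+1}$ has a generator on which $\Gamma_\cP$ acts by $\eps^c$ and the involution by $(-1)^c$, for some $c\in\Z$. If $\Delta_0=1$, one can take $c=0$. \end{lem}

\begin{proof} If $\Delta_0=1$, this is Hilbert's Theorem 90. Otherwise, since $\Delta_0$ fixes $s_0$, we have $s_1\neq1$ and $\alpha$ is injective on $\Delta_0$. The group $\Delta_0$ acts on $\fp/\fp^2$ by a character $\vartheta$ with $\vartheta^\nu=\alpha|_{\Delta_0}$. Evaluating at the element of order $2$ shows that $\nu$ is odd. So $\vartheta^i=\alpha^c|_{\Delta_0}$ for some $c$. After twisting by $\alpha^{-c}$, the semilinear action on $\fp^i/\fp^{i+1}$ factors through $\Delta/\Delta_0$, and Hilbert's Theorem 90 applies again. \end{proof}

\subsection{} The image of $\cP$ in $\GL(V)$ is finite, so $\cP$ stabilises $\fO$-lattices on which $\hh$ is integral. Let $\Lambda$ be a maximal one, with dual $\Lambda^\#$. Then $\fp\Lambda^\#\subseteq\Lambda$. Indeed, if the least $i$ with $\fp^i\Lambda^\#\subseteq\Lambda$ were at least $2$, the lattice $\Lambda+\fp^{i-1}\Lambda^\#$ would be larger, stable and integral.

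The $\fb$-modules $V'=\Lambda/\fp\Lambda^\#$ and $V''=\Lambda^\#/\Lambda$ carry non-degenerate forms with values in $\fO/\fp$ and $\fp^{-1}/\fO$. Divide each form by a generator from Lemma \ref{lem:generator}. It becomes $(-1)^{t+c}$-hermitian and satisfies \eqref{eq:similitude} with $t+c$ in place of $t$. As $p$ is odd, the stabiliser of $\Lambda$ in $Z(V)$ maps onto $Z(V')\times Z(V'')$ with pro-$p$ kernel (see for instance \cite{GY}). Since $\cP$ is saturated, $P$ is a Sylow $2$-subgroup of this stabiliser. So $\cP$ embeds in $\GL(V'\oplus V'')\times\Gamma$ as a saturated group. By Lemma \ref{lem:sum} and Proposition \ref{prop:finite}, it only remains to arrange (H1) and (H2).

Suppose the involution is trivial on $\fb$. Then $s_0=s_0^{-1}$, so $s_0=1$. If $s=1$, the action on $\fb$ is trivial. If not, $\alpha$ is injective, so $\Delta$ is cyclic, and $\Delta_0\neq1$ because it contains the involution. Let $d=[\Delta:\Delta_0]$. A generator of $\Delta$ acts on $\fb$ with order $d$. Any extension of this automorphism to the quadratic extension of $\fb$ has order dividing $2d$, which divides $|\Delta|$. So the action of $\Delta$ extends, and (H1) holds.

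Suppose the involution is non-trivial on $\fb$. If $s_0\neq1$, its image $z$ satisfies (H2). If $s_0=1$, then $\alpha$ is again injective. The only element of order $2$ in $\Delta$ is the involution, so $\Delta_0=1$. The quotient of $y$ by an invariant generator of $\fp^\nu/\fp^{\nu+1}$ is a unit of $\fb$ on which $\Delta$ acts by $\alpha$. Multiplying our generators by this unit if necessary, we make $t+c$ even, and (H2) is empty. This completes the proof of Proposition \ref{prop:classical}. \qed

\subsection{} \label{sec:final} We return to an arbitrary subfield $k$ of $\C$, with its full Galois group $\Gamma$.

\begin{theo} \label{thm:descent} Let $p$ be odd and let $\cG$ be the group defined at the start of this section. Every stable square-integrable representation $\pi$ of $G$ extends to a semilinear representation of $\cG$. \end{theo}

\begin{proof} It is enough to show that $[\pi]_\cG$ vanishes on a Sylow pro-$r$ subgroup of $\Gamma$ for each $r$. For $r=2$, this follows from Proposition \ref{prop:classical}, Theorem \ref{thm:BW} and Proposition \ref{prop:EP}~a).

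Let $\Gamma$ be pro-$r$ with $r$ odd. Then $\eps^t$ is the square of a character with values in $\Z_p^\times$, and dividing by this scalar identifies $\cG$ with $G\times\Gamma$. So $[\pi]_\cG$ is the image of $[\pi]$. By \cite[Chap. 4, II.1]{MVW}, the contragredient $\pi^\vee$ is the twist of $\pi$ by an automorphism of $G$, whence $[\pi^\vee]=[\pi]$. On the other hand, the algebra defining $[\pi^\vee]$ is opposite to the one defining $[\pi]$. So $2[\pi]=0$, and its image in the $r$-primary group $\Br(k)$ is zero. \end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}] Theorem \ref{thm:B} is the case $t=0$ and $k=\Q(\pi)$.

For Theorem \ref{thm:C}, take $t=1$ and $k=\Q(\pi,\sqrt{q^*})$. The values of $\eps$ are then squares in $F$: either $q$ is a square, or $k$ contains the quadratic subfield of $\Q(\zeta_p)$. So the double cover $\widetilde\Gamma$ of Section \ref{sec:cover} embeds in $\cG$ through scalar similitudes. It centralises $G$, meets it in $\{\pm1\}$, and $\cG=G\widetilde\Gamma$. In particular $\pi$ is stable. Theorem \ref{thm:descent} gives a semilinear action of $\widetilde\Gamma$ on $\pi$ which commutes with $G$, and in which $-1$ acts by $\pi(-1)$. The image of $[\pi]$ in $\Br(k)$ is therefore trivial if $\pi(-1)=1$, and is the class $\BB\otimes k$ of $\widetilde\Gamma$ otherwise. The table follows because $\Q(\sqrt{-p})$ splits $\BB$. \end{proof}

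\begin{rem} \label{rem:SL25} The faithful irreducible representation of dimension $4$ of $\SL_2(\F_5)$ is cuspidal and has rational character. Its Brauer class is the quaternion algebra ramified at $3$ and $\infty$. It occurs once in the supercuspidal representation $\pi$ of $\SL_2(\Q_5)$ obtained from it by inflation and compact induction, so $\pi$ has the same class. Here $\pi(-1)=-1$, and $[\pi]$ differs from the class of $\BB$ over $\Q$, although the two agree over $\Q(\sqrt5)$. \end{rem}

\end{document}
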